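# The Volterra Wishart Laplace transform from three matrix identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber expressed the conditional Laplace transform of the integrated Volterra Wishart process through a Fredholm resolvent, and showed that the exponents solve a Riccati system with moving boundary. We give a short, self-contained proof of the whole theorem. It consists of three elementary identities for finite matrices and a passage to the limit by dominated convergence. It uses no eigenfunction expansion, no Fredholm determinant, no derivative of an operator-valued function and no Itô formula. The continuity and uniform boundedness assumptions on the kernel are not needed.

## 1. The theorem

Fix $T>0$. Let $W$ be a standard $d\times m$ Brownian motion with respect to a filtration $(\mathcal F_t)$. We write $|\cdot|$ for the Frobenius norm and $\mathbb S^d_+$ for the symmetric positive semidefinite $d\times d$ matrices.

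Let $g_0:[0,T]\to\mathbb R^{d\times m}$ and $K:[0,T]^2\to\mathbb R^{d\times d}$ be measurable, with $K(s,r)=0$ for $r>s$. We assume only that

$$
g_0\in L^2([0,T]),\qquad K\in L^2([0,T]^2),\qquad K(s,\cdot)\in L^2([0,T])\ \text{ for every } s. \tag{H}
$$

The Volterra Wishart process is $XX^\top$, where

$$
X_s=g_0(s)+\int_0^sK(s,r)\,dW_r .
$$

Put

$$
g_t(s)=\mathbb E[X_s\mid\mathcal F_t]=g_0(s)+\int_0^tK(s,r)\,dW_r\qquad (s\ge t),
$$

$$
C_t(s,u)=\int_t^TK(s,r)K(u,r)^\top dr,\qquad \dot C_t(s,u)=-K(s,t)K(u,t)^\top .
$$

As usual, we take versions of $X_s$ and $g_t(s)$ that are jointly measurable in $(s,\omega)$. Note that $C_t(s,u)=0$ when $s\wedge u\le t$.

Fix $w\in\mathbb S^d_+$ and let $C^w_t=\sqrt w\,C_t\sqrt w$. The *resolvent* of $-2C_t^w$ is the kernel $R_t$, with $R_t(\cdot,u)\in L^2$ for each $u$, that satisfies

$$
R_t(s,u)=-2C^w_t(s,u)-2\int_t^TC^w_t(s,z)R_t(z,u)\,dz\qquad\text{for all } s,u\in[t,T]. \tag{1}
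$$

Its existence and uniqueness are part of the proof. Define

$$
\psi_t=-\sqrt w\,R_t\sqrt w,\qquad \Psi_t(ds,du)=-w\,\delta_{\{s=u\}}(ds,du)+\psi_t(s,u)\,ds\,du,
$$

where $\delta_{\{s=u\}}$ integrates $F(s,u)$ to $\int F(s,s)\,ds$. Thus $\Psi_t$ acts on functions by

$$
(\Psi_tf)(s)=-wf(s)+\int_t^T\psi_t(s,u)f(u)\,du .
$$

The symbol $\star$ denotes composition of kernels, $(F\star G)(s,u)=\int F(s,z)G(z,u)\,dz$, with $\delta$ as the identity.

**Theorem** (Abi Jaber [1, Theorem 3.3], here under (H)). *Let $w\in\mathbb S^d_+$.*

**(a)** *For every $t\le T$,*

$$
\mathbb E\Big[e^{-\operatorname{tr}(wX_TX_T^\top)}\,\Big|\,\mathcal F_t\Big]
=\frac{\exp\big(-\operatorname{tr}\big(w(I+2C_t(T,T)w)^{-1}g_t(T)g_t(T)^\top\big)\big)}{\det(I+2C_t(T,T)w)^{m/2}} .
$$

**(b)** *For every $t\le T$,*

$$
\mathbb E\Big[e^{-\int_t^T\operatorname{tr}(wX_sX_s^\top)ds}\,\Big|\,\mathcal F_t\Big]
=\exp\Big(\phi_t+\int_{(t,T]^2}\operatorname{tr}\big(g_t(s)^\top\Psi_t(ds,du)\,g_t(u)\big)\Big),
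$$

*where $\phi$ is absolutely continuous, $\phi_T=0$, and for almost every $t$,*

$$
\dot\phi_t=-m\int_{(t,T]^2}\operatorname{tr}\big(\Psi_t(ds,du)K(u,t)K(s,t)^\top\big).
$$

**(c)** *For every $(s,u)$, the map $t\mapsto\psi_t(s,u)$ is absolutely continuous on $[0,s\wedge u]$, and for almost every such $t$,*

$$
\dot\psi_t(s,u)=2(\Psi_t\star\dot C_t\star\Psi_t)(s,u).
$$

*Moreover, $\psi_t(t,\cdot)=\psi_t(\cdot,t)^\top=0$ for every $t$.*

Three points relate this statement to the one in [1].

- **Hypotheses.** In [1], $g_0$ is continuous, $s\mapsto K(s,\cdot)$ is bounded and continuous in $L^2$, and $\sup_r\int_0^T|K(s,r)|^2ds<\infty$. These assumptions imply (H).
- **Sign.** The last line of [1, Theorem 3.3] omits the minus sign in $\psi_t=-\sqrt wR_t\sqrt w$. This is a misprint. We use the definition in [1, §2.4], for which the Riccati equation is derived there.
- **Derivatives.** The differential equations can only be asserted for almost every $t$, even under the hypotheses of [1]. Changing $K(\cdot,t_0)$ at a single $t_0$ can change their right-hand sides at $t_0$, but it does not change $X$, $\phi$ or $\psi$.

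## 2. Earlier proofs, and what is new

**The spectral proof.** The proof in [1] has four stages.

1. Mercer's theorem and the Karhunen–Loève expansion give a formula containing a Fredholm determinant (Theorem 2.3).
2. The determinant is rewritten by Lidskii's theorem. It is then differentiated in $t$, together with the inverse operator (§2.4). This rests on differentiating the covariance operator in operator norm (Lemma 3.2).
3. Three lemmas on boundedness, continuity and differentiability of the resolvent turn the operator equation into an equation for kernels (Appendix C).
4. Vectorization and Kronecker products give the matrix-valued case (§3.1).

Stage 1 can be replaced by the classical formula for Gaussian measures on a Hilbert space [6, §1.2]. That formula does not give the equations for $\phi$ and $\psi$, so stages 2 and 3 remain.

**The dynamical proof.** Abi Jaber [2, Theorem 3.3] later proved a scalar formula, which also covers the log-price in a stochastic volatility model, by applying Itô's formula to the forward process. Abi Jaber, Miller and Pham [3] treat related multivariate models through operator Riccati equations. This route avoids the eigenfunction expansion. It needs the time derivative of the operator-valued candidate, followed by a martingale verification.

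**Related formulas.** Kleptsyna and Le Breton [9] obtain Laplace transforms of quadratic functionals of continuous Gaussian processes from linear filtering theory. Taniguchi [11] evaluates them for general square-integrable kernels, using changes of variables on Wiener space, regularized determinants and Gohberg–Krein factorization. Differential equations for resolvents go back to Bellman [4] and Krein [10]; see also Kailath [8].

**What is new.** The contribution of this note is the proof, together with the weaker hypotheses (H) for the full statement (a)–(c). The proofs above differentiate in $t$ in infinite dimension. We differentiate in finite dimension, integrate back, and only then pass to the limit. The integrated identities pass to the limit under strong operator convergence alone. As a result:

- any orthonormal basis will do, and the same basis serves for all $t$;
- the determinant is eliminated before the limit is taken;
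- the Riccati equation comes out directly for the kernel, at every $(s,u)$, with no preliminary regularity theory for the resolvent.

The ingredients are classical. Parts (i) and (ii) of the lemma below are familiar from finite-dimensional Wishart theory [5], and the approximation is Galerkin's method. Finite-dimensional Gaussian integrals also appear in [1, §2.3], as a numerical scheme. I know of no earlier proof of the theorem along these lines.

## 3. Three matrix identities

**Lemma.** *Let $\kappa\in L^2([0,T];\mathbb R^{n\times d})$, and put*

$$
\Sigma_t=\int_t^T\kappa_r\kappa_r^\top dr,\qquad Q_t=(I+2\Sigma_t)^{-1}.
$$

**(i)** *For every $\mathcal F_t$-measurable $n\times m$ matrix $x$,*

$$
\mathbb E\Big[\exp\Big(-\Big|x+\int_t^T\kappa_r\,dW_r\Big|^2\Big)\,\Big|\,\mathcal F_t\Big]=(\det Q_t)^{m/2}\exp\big(-\operatorname{tr}(x^\top Q_tx)\big).
$$

**(ii)** $\displaystyle\log\det Q_t=-2\int_t^T\operatorname{tr}(\kappa_r^\top Q_r\kappa_r)\,dr.$

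**(iii)** *Let $a,b\in L^2([0,T];\mathbb R^{d\times d})$, $A_t=\int_t^T\kappa_ra_r^\top dr$ and $B_t=\int_t^T\kappa_rb_r^\top dr$. Then*

$$
\int_t^Ta_rb_r^\top dr-2A_t^\top Q_tB_t=\int_t^T\big(a_r-2A_r^\top Q_r\kappa_r\big)\big(b_r-2B_r^\top Q_r\kappa_r\big)^\top dr .
$$

*Proof.* (i) The Wiener integral is independent of $\mathcal F_t$, and its $m$ columns are independent with law $N(0,\Sigma_t)$. After an orthogonal change of coordinates in $\mathbb R^n$, the matrix $\Sigma_t$ is diagonal and all entries of the integral are independent. The formula is then a product of $nm$ instances of the scalar Gaussian integral

$$
\mathbb E\,e^{-(y+\sqrt\lambda\,\xi)^2}=(1+2\lambda)^{-1/2}e^{-y^2/(1+2\lambda)},\qquad \xi\sim N(0,1),\quad\lambda\ge0 .
$$

In (ii) and (iii), both sides are absolutely continuous in $t$ and vanish at $T$, so it suffices to compare derivatives. Almost everywhere, $\dot Q=2Q\kappa\kappa^\top Q$. The left side of (ii) therefore has derivative $\operatorname{tr}(Q^{-1}\dot Q)=2\operatorname{tr}(\kappa^\top Q\kappa)$. The left side of (iii) has derivative

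$$
-ab^\top+2a\kappa^\top QB+2A^\top Q\kappa b^\top-4A^\top Q\kappa\kappa^\top QB
=-(a-2A^\top Q\kappa)(b-2B^\top Q\kappa)^\top .\qquad\blacksquare
$$

## 4. Proof of the theorem

### Step 1. Reduction to $w=I$, and part (a)

Let $v=\sqrt w$. The process $vX$ satisfies (H), with kernel $vK$, conditional mean $vg_t$ and covariance kernel $C^w_t$. Taken with weight $I$, it has the same resolvent equation (1), and its kernel $\widetilde\Psi_t$ satisfies $\Psi_t=v\widetilde\Psi_tv$.

Hence (b) for $(vX,I)$ is (b) for $(X,w)$. Part (c) transfers on multiplying by $v$ on both sides. Part (a) transfers because, for $C=C_t(T,T)$,

$$
\det(I+2vCv)=\det(I+2Cw),\qquad v(I+2vCv)^{-1}v=w(I+2Cw)^{-1}.
$$

From now on, $w=I$. Part (a) is then Lemma (i) with $n=d$, $\kappa_r=K(T,r)$ and $x=g_t(T)$.

### Step 2. The resolvent

Let $H=L^2([0,T];\mathbb R^d)$. For square-integrable matrix functions $f,h$ with $d$ rows, write

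$$
\langle f,h\rangle=\int_0^Tf(s)^\top h(s)\,ds,\qquad \|f\|^2=\operatorname{tr}\langle f,f\rangle .
$$

So $\langle f,h\rangle$ is a matrix, and $|\langle f,h\rangle|\le\|f\|\|h\|$. Operators on $H$ act column by column. We extend $g_t$ and $\psi_t$ by zero outside $[t,T]$ and $[t,T]^2$.

Put $k_r=K(\cdot,r)$ and $c_t(s)=C_t(\cdot,s)$. By (H) and Cauchy–Schwarz,

$$
\int_0^T\|k_r\|^2dr<\infty,\qquad \|c_t(s)\|\le M(s):=\|K\|_{L^2}\,\|K(s,\cdot)\|<\infty . \tag{2}
$$

Let $\mathbf C_t$ be the integral operator with kernel $C_t$, that is, $(\mathbf C_tf)(s)=\langle c_t(s),f\rangle$. It is bounded because $M\in L^2$. By Fubini's theorem,

$$
\langle f,\mathbf C_th\rangle=\int_t^T\langle f,k_r\rangle\langle k_r,h\rangle\,dr . \tag{3}
$$

So $\mathbf C_t$ is symmetric and nonnegative. Hence $P_t=(I+2\mathbf C_t)^{-1}$ exists, and it is bounded and symmetric.

In terms of $\psi_t=-R_t$, equation (1) reads

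$$
\psi_t(s,u)=2C_t(s,u)-2\langle c_t(s),\psi_t(\cdot,u)\rangle .
$$

This forces $\psi_t(\cdot,u)=2P_tc_t(u)$ in $L^2$. Substituting back gives, for every $(s,u)$,

$$
\psi_t(s,u)=2C_t(s,u)-4\langle c_t(s),P_tc_t(u)\rangle . \tag{4}
$$

Conversely, since $I-2\mathbf C_tP_t=P_t$, the kernel (4) satisfies $\psi_t(\cdot,u)=2P_tc_t(u)$ in $L^2$, so it solves the equation. Thus the resolvent exists and is unique.

Formula (4) shows that $\psi_t(s,u)=\psi_t(u,s)^\top$. Therefore $\int\psi_t(s,u)f(u)\,du=\langle\psi_t(\cdot,s),f\rangle$, which gives

$$
(\Psi_tf)(s)=-f(s)+2\langle c_t(s),P_tf\rangle\quad\text{for every } s,\qquad\text{and so}\quad\Psi_tf=-P_tf\ \text{ in } L^2. \tag{5}
$$

### Step 3. Projection

Fix any orthonormal basis $e_1,e_2,\dots$ of $H$. For given $n$, let $e$ be the $d\times n$ matrix function with columns $e_1,\dots,e_n$. We use the lemma with

$$
\kappa_r=\langle e,k_r\rangle .
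$$

By (3), $\Sigma_t=\langle e,\mathbf C_te\rangle$. Define $P^n_tf=e\,Q_t\langle e,f\rangle$, so that

$$
\langle e,f\rangle^\top Q_t\langle e,h\rangle=\langle f,P^n_th\rangle .
$$

We claim that, for every $t$ and $f$,

$$
\|P^n_tf\|\le\|f\|\qquad\text{and}\qquad P^n_tf\to P_tf\quad\text{as } n\to\infty. \tag{6}
$$

The bound holds because $0\le Q_t\le I$. For the limit, first let $f=(I+2\mathbf C_t)h$, where $h$ is a finite linear combination of basis vectors. For large $n$ we can write $h=e\alpha$ with $\alpha\in\mathbb R^n$. Then $\langle e,f\rangle=(I+2\Sigma_t)\alpha$, so $P^n_tf=h=P_tf$. Such $f$ are dense in $H$, since $I+2\mathbf C_t$ is continuous and onto. The uniform bound extends the convergence to all $f$.

### Step 4. Part (b)

Fix $t$ and let $Z(s)=\mathbf 1_{\{s\ge t\}}X_s$. By (H), $Z$ and $g_t$ are almost surely square-integrable. For each $s\in[0,T]$,

$$
Z(s)=g_t(s)+\int_t^TK(s,r)\,dW_r .
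$$

Multiply by $e(s)^\top$ and integrate in $s$. The two integrals commute, because the Wiener integral is a bounded linear map into $L^2(\Omega)$ and $\int_0^T|e(s)|\,\|K(s,\cdot)\|\,ds<\infty$. Thus

$$
\langle e,Z\rangle=\langle e,g_t\rangle+\int_t^T\kappa_r\,dW_r .
$$

Lemma (i) and (ii) now give

$$
\mathbb E\big[e^{-|\langle e,Z\rangle|^2}\,\big|\,\mathcal F_t\big]=\exp\Big(-m\int_t^T\operatorname{tr}\langle k_r,P^n_rk_r\rangle\,dr-\operatorname{tr}\langle g_t,P^n_tg_t\rangle\Big).
$$

Let $n\to\infty$. On the left, $|\langle e,Z\rangle|^2\to\|Z\|^2$ by Parseval's identity, and the exponential is bounded by $1$. On the right we use (6); the integrand is bounded by the integrable function $\|k_r\|^2$. Dominated convergence and (5) yield

$$
\mathbb E\big[e^{-\int_t^T|X_s|^2ds}\,\big|\,\mathcal F_t\big]=\exp\big(\phi_t+\operatorname{tr}\langle g_t,\Psi_tg_t\rangle\big),\qquad
\phi_t:=m\int_t^T\operatorname{tr}\langle k_r,\Psi_rk_r\rangle\,dr .
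$$

Since $g_t$ vanishes before $t$ and $k_r$ vanishes before $r$, this is (b), by cyclicity of the trace.

### Step 5. Part (c)

Fix $s,u$ and apply Lemma (iii) with $a_r=K(s,r)$ and $b_r=K(u,r)$. By Fubini's theorem, $A_t=\langle e,c_t(s)\rangle$ and $B_t=\langle e,c_t(u)\rangle$. Therefore

$$
C_t(s,u)-2\langle c_t(s),P^n_tc_t(u)\rangle=\int_t^TL^n(s,r)L^n(u,r)^\top dr,
$$

where

$$
L^n(s,r)=K(s,r)-2\langle c_r(s),P^n_rk_r\rangle .
$$

Let $n\to\infty$. By (4) and (6), the left side tends to $\tfrac12\psi_t(s,u)$. By (5) and (6), $L^n(s,r)\to-(\Psi_rk_r)(s)$ for almost every $r$. By (2) and (6),

$$
|L^n(s,r)|\le|K(s,r)|+2M(s)\|k_r\|,
$$

and this bound is square-integrable in $r$. The same holds with $u$ in place of $s$. Dominated convergence gives, for all $t,s,u$,

$$
\psi_t(s,u)=2\int_t^T(\Psi_rk_r)(s)\,(\Psi_rk_r)(u)^\top dr . \tag{7}
$$

Since $\dot C_r(s,u)=-k_r(s)k_r(u)^\top$ and $\psi_r(z,u)=\psi_r(u,z)^\top$, the integrand equals $-(\Psi_r\star\dot C_r\star\Psi_r)(s,u)$. So (7) gives both the absolute continuity and the Riccati equation. The boundary condition follows from (4), because $C_t(t,\cdot)$ and $C_t(\cdot,t)=c_t(t)$ vanish. $\blacksquare$

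## 5. Two remarks

Neither remark is needed for the theorem.

**The determinant form.** The formula with a Fredholm determinant, also given in [1], follows from the same limit. Lemma (ii) and Step 4 show that $\det(I+2\Sigma_t)^{-m/2}\to e^{\phi_t}$ for every choice of basis. For fixed $t$, choose a basis of eigenvectors of the symmetric Hilbert–Schmidt operator $\mathbf C_t$, with eigenvalues $\lambda_j$. Then $\Sigma_t$ is diagonal, and

$$
e^{\phi_t}=\prod_j(1+2\lambda_j)^{-m/2}=\det(I+2\mathbf C_t)^{-m/2}.
$$

For general $w$, replace $\mathbf C_t$ by $\sqrt w\,\mathbf C_t\sqrt w$.

**Factorization, and an example.** By (5), $(\Psi_rk_r)(s)=0$ for $s<r$. So (7) writes $\psi_t$ as the product of a Volterra kernel and its adjoint, in the spirit of Gohberg and Krein [7].

For example, take $d=m=w=1$ and $X=W$. The function $f=P_rk_r$ solves $f''=2f$ on $[r,T]$, with $f(r)=1$ and $f'(T)=0$. Hence, for $s\ge r$,

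$$
-(\Psi_rk_r)(s)=\frac{\cosh(\sqrt2\,(T-s))}{\cosh(\sqrt2\,(T-r))},\qquad
\phi_t=-\int_t^T\frac{\tanh(\sqrt2\,(T-r))}{\sqrt2}\,dr .
$$

This recovers the Cameron–Martin formula $\mathbb E\exp\big(-\int_0^TW_s^2\,ds\big)=\cosh(\sqrt2\,T)^{-1/2}$.
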